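\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\noindent{\bf Proof}.}{\hfill $\Box$ \vspace*{4mm}}

\def\div{{\rm div}\,}
\def\a{\alpha}
\newcommand{\dd}{{\rm d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\hp}{\hat{\varphi}}
\newcommand{\wh}{\widehat}
\newcommand{\tr}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE \bf A short proof of the energy estimate\\[4pt] for relativistic plasma-vacuum interfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{7mm}
\centerline{\bf \large Abstract}
\noindent We give a short proof of Trakhinin's a priori estimate in $H^1_*$ for the linearized relativistic plasma-vacuum problem with variable coefficients. The vacuum energy flux through the interface is written as a triple product, and the cancellation in the boundary term becomes Lagrange's vector identity. One trace inequality then disposes of all remainders, including the boundary data. The proof needs neither a reduction to a homogeneous problem nor an existence theorem for an auxiliary boundary value problem. It also shows that the estimate is uniform as the speed of expansion of the plasma tends to zero.

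\section{Introduction}
\label{sec:1}

Smooth flows of an ideal plasma in special relativity obey the equations of relativistic magnetohydrodynamics (RMHD), which {\sc Freist\"uhler} \& {\sc Trakhinin} \cite{FT} put in the symmetric form
\begin{equation}
A_0(U)\partial_tU+\sum_{j=1}^3A_j(U)\partial_jU=0,\qquad U=(p,u,H,S).
\label{rmhd}
\end{equation}
Here $p$ is the pressure, $S$ the entropy, $H$ the magnetic field, and $u=\Gamma v$, where $v$ is the velocity and $\Gamma=(1-|v|^2)^{-1/2}$; light has unit speed. The density $\rho$ and the specific enthalpy $h$ are smooth functions of $(p,S)$. The total pressure is $q=p+\frac12B^2$, with $B^2=\Gamma^{-2}|H|^2+(v\cdot H)^2$. Let $e_j$ be the coordinate vectors and
\[
b=\Gamma^{-1}H+(u\cdot H)v,\qquad m=(v\cdot H)H-B^2v,\qquad n_j=e_j-v_jv .
\]
With their terms regrouped, the symmetric matrices of \cite{FT,T12} are
\[
A_0=\begin{pmatrix}
\Gamma/(\rho p_\rho) & v^{\sf T}&0&0\\ v&\mathcal A&0&0\\ 0&0&\mathcal M&0\\ 0&0&0&1
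\end{pmatrix},\qquad
A_j=v_jA_0+\begin{pmatrix}
0& n_j^{\sf T}&0&0\\ n_j&\mathcal G_j&\mathcal N_j^{\sf T}&0\\ 0&\mathcal N_j&0&0\\ 0&0&0&0
\end{pmatrix},
\]
\begin{gather*}
\mathcal A\xi\cdot\xi=\rho h\Gamma\bigl(|\xi|^2-(v\cdot\xi)^2\bigr)+\Gamma^{-1}\bigl|H\times(\xi-(v\cdot\xi)v)\bigr|^2,\\
\mathcal M=\Gamma^{-1}(I+u\otimes u),\qquad \mathcal N_j=\Gamma^{-1}b\otimes n_j-\Gamma^{-2}H_jI,\\
\mathcal G_j=\Gamma^{-1}(m\otimes n_j+n_j\otimes m)
+H_j\bigl\{\Gamma^{-3}(v\otimes H+H\otimes v)-2\Gamma^{-1}(v\cdot H)(I-v\otimes v)\bigr\}.
\end{gather*}

Only three properties of \eqref{rmhd} will be used. First, since $\mathcal A\ge\rho h\Gamma^{-1}I$, we have $A_0>0$ under the hyperbolicity condition
\begin{equation}
\rho>0,\qquad 0<p_\rho<h .
\label{hyp}
\end{equation}
Second, the differentials of $v$ and $q$ as functions of $U$ are
\begin{equation}
\dd v_j=\Gamma^{-1}n_j\cdot\dd u,\qquad \dd q=\dd p+\Gamma^{-1}(m\cdot\dd u+b\cdot\dd H).
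\label{diff}
\end{equation}
Hence, with a quadratic form $R$ that does not depend on $j$,
\begin{equation}
(A_j-v_jA_0)\,\dd U\cdot\dd U=2\Gamma\,\dd q\,\dd v_j+H_jR(\dd U).
\label{struct}
\end{equation}
Third, since $\mathcal MH=b$ and $\mathcal M\,\dd v=\Gamma^{-2}\dd u$, the rows of \eqref{rmhd} corresponding to $H$ are
\begin{equation}
\mathcal M\bigl\{\partial_tH-\nabla\times(v\times H)+v\,\div H\bigr\}=0 .
\label{ind}
\end{equation}

Let the plasma fill the region $x^1>\varphi(t,x')$, $x'=(x^2,x^3)$. On the other side there is a vacuum, whose magnetic and electric fields $V=(\cH,E)$ satisfy
\[
\partial_t\cH+\nabla\times E=0,\qquad \partial_tE-\nabla\times\cH=0 .
\]
On the interface, with $N=(1,-\partial_2\varphi,-\partial_3\varphi)$, one requires
\[
\partial_t\varphi=v\cdot N,\qquad q=\tfrac12(|\cH|^2-|E|^2),\qquad N\times E=\cH\,\partial_t\varphi,\qquad H\cdot N=\cH\cdot N=0 .
\]

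This relativistic version of the classical confinement model \cite{BFKK} was studied by {\sc Trakhinin} \cite{T12}. His main theorem is an a priori estimate for the linearized problem. It holds when the plasma expands, the unperturbed magnetic fields are not collinear on the interface, and the unperturbed vacuum electric field seen by the plasma is small. The proof in \cite{T12} first removes the boundary data and the vacuum sources. This involves two auxiliary initial-boundary value problems for the Maxwell equations and the existence theory for dissipative boundary conditions. The boundary term produced by a secondary symmetrization is then found by a long computation, which is omitted there. That term is converted into a quadratic form in 42 variables, first for constant and then for variable coefficients.

The same symmetrization underlies the nonrelativistic results of {\sc Secchi} \& {\sc Trakhinin} \cite{ST}, {\sc Mandrik} \& {\sc Trakhinin} \cite{MT} and {\sc Catania}, {\sc D'Abbicco} \& {\sc Secchi} \cite{CDS}; the last paper does not assume expansion. Recently {\sc Secchi}, {\sc Trakhinin} \& {\sc Wang} \cite{STW} returned to the relativistic problem and obtained an explicit stability condition and higher-order estimates, also without assuming expansion. They perform a partial homogenization by auxiliary functions, reduce the boundary term to an integral at fixed time, and estimate this integral by localization.

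Our aim is a simpler proof of the theorem of \cite{T12}. It rests on two observations.
\begin{enumerate}
\item[(i)] In terms of three-vectors tangent to the space-time interface, the vacuum energy flux is a triple product, and the linearized boundary conditions are two scalar products and one vector product. The long computation becomes the single line \eqref{lagrange}.
\item[(ii)] With a time weight vanishing at $t=T$, a single trace inequality gives a small factor to every remainder on the boundary. It does not distinguish between commutators, zero-order terms and data. So nothing has to be homogenized, and no integrals at fixed time occur.
\end{enumerate}
Several ideas are kept from \cite{T12}, and some of them go back to \cite{T09}. These are the choice of the vacuum energy, the transport equations for the constraints, the recovery of the gradient of $\varphi$ from non-collinearity, the integration by parts in the main boundary term, and the passage from boundary to volume integrals. The field combinations forming our vectors $\Phi$ and $J$ occur in \cite{T12,CDS}. Exponential weights are standard (see, e.g., \cite{ST}).

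Section \ref{sec:2} contains the identities for the Maxwell equations. The linearized problem and the theorem are stated in Section \ref{sec:3}. We put the boundary conditions in vector form in Section \ref{sec:4}, prove the estimate in Section \ref{sec:5}, and comment on its scope in Section \ref{sec:6}.

\section{Identities for the Maxwell equations in a fixed domain}
\label{sec:2}

Let $\Omega_T=(-\infty,T]\times\{x^1>0\}\times\mathbb R^2$ and $\partial\Omega_T=(-\infty,T]\times\{x^1=0\}\times\mathbb R^2$. Greek indices take the values $0,2,3$, with $\partial_0=\partial_t$, and $\bn=(\partial_0,\partial_2,\partial_3)$. Triples indexed by $0,2,3$ are treated as ordinary vectors of $\mathbb R^3$.

Fix $\hp\in W^3_\infty(\partial\Omega_T)$ and put $\varkappa=\partial_t\hp$. From now on $N=(1,-\partial_2\hp,-\partial_3\hp)$. The substitutions $x^1\mapsto\hp\pm x^1$ map $\Omega_T$ onto the two sides of the graph of $\hp$. They turn the Cartesian derivatives into the commuting operators
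\[
D_1^\pm=\pm\partial_1,\qquad D^\pm_\a=\partial_\a\mp(\partial_\a\hp)\,\partial_1 .
\]
We write $D^\pm=(D_1^\pm,D_2^\pm,D_3^\pm)$. For a spatial vector $y$ let $y_N=y\cdot N$ and $y_{\tau_k}=y_k+y_1\partial_k\hp$, $k=2,3$. Then
\begin{gather}
D^\pm\cdot y=\pm\partial_1y_N+\partial_2y_2+\partial_3y_3,\qquad
y\cdot z=y_Nz_1+y_2z_{\tau_2}+y_3z_{\tau_3},\label{dot}\\
(y\times z)_N=y_{\tau_2}z_{\tau_3}-y_{\tau_3}z_{\tau_2},\quad
(y\times z)_{\tau_2}=y_3z_N-y_Nz_3,\quad (y\times z)_{\tau_3}=y_Nz_2-y_2z_N .\label{cross}
\end{gather}
To any pair of fields $V=(\cH,E)$ we attach three triples indexed by $0,2,3$:
\begin{align*}
\Phi(V)&=(\cH_N,\ \varkappa\cH_2+E_{\tau_3},\ \varkappa\cH_3-E_{\tau_2}),\qquad \Lambda(V)=(-E_1,\,-\cH_3,\,\cH_2),\\
J(V)&=(E_N,\ \varkappa E_2-\cH_{\tau_3},\ \varkappa E_3+\cH_{\tau_2})=\Phi(E,-\cH).
\end{align*}
The vectors $\Phi$ and $J$ represent the restrictions of the electromagnetic 2-form and of its dual to the surfaces $x^1={\rm const}$.

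\begin{proposition}\label{p1}
If $D^\pm_0\cH+D^\pm\times E=F$ and $D^\pm\cdot\cH=d$, then
\begin{equation}
\bn\times\Lambda\pm\partial_1\Phi=(d,-F_2,-F_3),\qquad \bn\cdot\Phi=F_N+\varkappa d .
\label{far}
\end{equation}
\end{proposition}

\begin{proof}
The components of the first formula are the definitions of $d$, $F_2$ and $F_3$. Next, $\Phi=(\cH_1,E_3,-E_2)-\bn\hp\times\Lambda$, so that $F_1=\bn\cdot(\cH_1,E_3,-E_2)\mp\bn\hp\cdot\partial_1\Phi$. Therefore
$\bn\cdot\Phi=F_1+\bn\hp\cdot(\bn\times\Lambda\pm\partial_1\Phi)=F_N+\varkappa d$.
\end{proof}

Denote the full Maxwell operator on the vacuum side by
\[
\mathbb MV=(D_0^-\cH+D^-\times E,\ \ D_0^-E-D^-\times\cH,\ \ D^-\cdot\cH,\ \ D^-\cdot E).
\]
Let $\nu(t,x')$ be a Lipschitz vector field with $\sup|\nu|<1$ and $\nu_N=\varkappa$. Put
\begin{gather*}
X=(1,\nu_2,\nu_3),\qquad E^*=E+\nu\times\cH,\qquad \cH^*=\cH-\nu\times E,\\
\eta=\tfrac12|V|^2-\nu\cdot(E\times\cH)\ \ge\ \tfrac12(1-|\nu|)|V|^2 .
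\end{gather*}
The density $\eta$ is the energy of the secondary symmetrization in \cite{T12}.

\begin{proposition}\label{p2}
Every $V\in H^1(\Omega_T)$ satisfies
\begin{gather}
X\cdot\bn\eta+D^-\cdot(E^*\times\cH^*)=O\bigl(|V|^2+|V|\,|\mathbb MV|\bigr),\label{poynting}\\
(E^*\times\cH^*)_N=(X\times J)\cdot\Phi,\label{flux}\\
|\partial_1V|\le C\bigl(|\bn V|+|\mathbb MV|\bigr).\label{normal}
\end{gather}
\end{proposition}

\begin{proof}
Since $\nu_N=\varkappa$, we have $D_0^-+\nu\cdot D^-=X\cdot\bn$. Also $D^-\times(\nu\times y)=\nu\,(D^-\cdot y)-(\nu\cdot D^-)y+O(|y|)$. Hence both
\[
(X\cdot\bn)\cH+D^-\times E^*\qquad\mbox{and}\qquad (X\cdot\bn)E-D^-\times\cH^*
\]
are $O(|V|+|\mathbb MV|)$. Multiplying them by $\cH^*=\partial\eta/\partial\cH$ and $E^*=\partial\eta/\partial E$ and adding gives \eqref{poynting}.

By \eqref{cross}, $J-J_0X=(0,-\cH^*_{\tau_3},\cH^*_{\tau_2})$ and $\Phi-\Phi_0X=(0,E^*_{\tau_3},-E^*_{\tau_2})$. Thus $\det(X,J,\Phi)=E^*_{\tau_2}\cH^*_{\tau_3}-E^*_{\tau_3}\cH^*_{\tau_2}$, which is \eqref{flux}.

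Finally, \eqref{far} for the pairs $(\cH,E)$ and $(E,-\cH)$ bounds $\Phi(\partial_1V)$ and $J(\partial_1V)$ by the right-hand side of \eqref{normal}. It remains to invert the linear map $V\mapsto(\Phi,J)$. If $\Phi=J=0$, then $\cH_N=E_N=0$, $\varkappa\cH=N\times E$ and $\varkappa E=-N\times\cH$. So $|\varkappa||V|=|N||V|$, and $V=0$ because $|\varkappa|\le|\nu||N|$. The inverse is uniformly bounded since $(\nu,N)$ stays in a compact set on which $|\nu|<1$.
\end{proof}

\section{Linearized problem and main result}
\label{sec:3}

The basic state $(\wh U,\wh V,\hp)$ is assumed to obey
\begin{equation}
\|(\wh U,\wh V)\|_{W^2_\infty(\Omega_T)}+\|\partial_1(\wh U,\wh V)\|_{W^2_\infty(\Omega_T)}+\|\hp\|_{W^3_\infty(\partial\Omega_T)}\le K .
\label{b1}
\end{equation}
Hyperbolicity is understood uniformly: $(\hat p,\wh S)$ takes values in a fixed compact subset of the region \eqref{hyp}, and all constants may depend on this set. The remaining assumptions are
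\begin{gather}
\hat v_N=\varkappa\le0,\quad \wh H_N=\wh\cH_N=0,\quad \wh E_{\tau_2}=\varkappa\wh\cH_3,\quad \wh E_{\tau_3}=-\varkappa\wh\cH_2\qquad\mbox{on }\partial\Omega_T,\label{b2}\\
D_0^+\wh H=D^+\times(\hat v\times\wh H),\quad D_0^-\wh\cH=-D^-\times\wh E,\quad D^+\cdot\wh H=D^-\cdot\wh\cH=0\qquad\mbox{in }\Omega_T.\label{b3}
\end{gather}

From now on $U=(p,u,H,S)$, $V=(\cH,E)$ and $\varphi$ denote perturbations. More precisely, $U$ and $V$ are the good unknowns of {\sc Alinhac} \cite{Al}, written $\dot U$ and $\dot V$ in \cite{T12}. The letters $v$ and $q$ stand for the differentials \eqref{diff} at $\wh U$ applied to $U$. The linearized problem of \cite{T12} consists of the equations
\begin{gather}
\sum_{i=0}^3\Bigl\{A_i(\wh U)D_i^+U+\bigl(\dd A_i(\wh U)[U]\bigr)D_i^+\wh U\Bigr\}=f_{\rm I},\label{l1}\\
D_0^-\cH+D^-\times E=f_{\cH},\qquad D_0^-E-D^-\times\cH=f_E\label{l2}
\end{gather}
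in $\Omega_T$ and the following conditions on $\partial\Omega_T$:
\begin{equation}
\left\{\begin{array}{l}
v_N-\partial_t\varphi-\hat v_2\partial_2\varphi-\hat v_3\partial_3\varphi+\varphi\,\partial_1\hat v_N=g_1,\\[3pt]
q-\wh\cH\cdot\cH+\wh E\cdot E+[\partial_1\hat q]\,\varphi=g_2,\\[3pt]
E_{\tau_2}-\varkappa\cH_3-\partial_t(\wh\cH_3\varphi)+\partial_2(\wh E_1\varphi)=g_3,\\[3pt]
E_{\tau_3}+\varkappa\cH_2+\partial_t(\wh\cH_2\varphi)+\partial_3(\wh E_1\varphi)=g_4 .
\end{array}\right.
\label{l3}
\end{equation}
The solution and the data $f_{\rm I}$, $f_{\rm II}=(f_\cH,f_E)$, $g=(g_1,\ldots,g_4)$ vanish for $t<0$. The jump $[\partial_1\hat q]$ is a fixed linear combination of $\partial_1\hat q$ and $\partial_1(|\wh\cH|^2-|\wh E|^2)$; only its bound in $W^2_\infty$ matters.

Let $\sigma(x^1)$ be smooth and nondecreasing, equal to $x^1$ near $0$ and to $1$ for large $x^1$. The norm $[\,\cdot\,]_{m,*,T}$ of the anisotropic space $H^m_*(\Omega_T)$ is the $L_2$ norm of all derivatives of order at most $m$, where $\partial_\a$ and $\sigma\partial_1$ have order one and $\partial_1$ has order two. In particular,
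\[
[U]^2_{1,*,T}=\int_{\Omega_T}\bigl(|U|^2+|\bn U|^2+|\sigma\partial_1U|^2\bigr),\qquad
\|f\|_{H^1(\Omega_T)}\le[f]_{2,*,T}\le[f]_{3,*,T}.
\]
As usual for an a priori estimate, solutions are supposed regular enough for the integrations by parts. It suffices that $(U,V)\in H^2(\Omega_T)$ and $\varphi\in H^2(\partial\Omega_T)$.

\begin{theorem}\label{t1}
Suppose that the basic state satisfies \eqref{b1}--\eqref{b3} and
\begin{equation}
|\wh H_2\wh\cH_3-\wh H_3\wh\cH_2|\ge\epsilon>0\qquad\mbox{on }\partial\Omega_T .
\label{noncol}
\end{equation}
Put $\hat\mu=(\wh E_1+\hat v_2\wh\cH_3-\hat v_3\wh\cH_2)|_{x^1=0}$. There are constants $\mu^*=\mu^*(K,\epsilon)>0$ and $C=C(K,\epsilon,T)$ such that, if $\sup|\hat\mu|\le\mu^*$, solutions of \eqref{l1}--\eqref{l3} obey
\begin{equation}
[U]_{1,*,T}+\|V\|_{H^1(\Omega_T)}+\|\varphi\|_{H^1(\partial\Omega_T)}
\le C\bigl\{\|f_{\rm I}\|_{H^1(\Omega_T)}+\|f_{\rm II}\|_{H^3(\Omega_T)}+\|g\|_{H^3(\partial\Omega_T)}\bigr\}.
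\label{main}
\end{equation}
\end{theorem}

\begin{remark}{\rm
This contains the main theorem of \cite{T12}. There it is assumed in addition that $-1<\varkappa\le-\delta<0$, and $f_{\rm I}$ is measured in the larger norm $[f_{\rm I}]_{3,*,T}$.}
\end{remark}

\section{Vector form of the boundary conditions and the constraints}
\label{sec:4}

We use Section \ref{sec:2} with $\nu=\hat v|_{x^1=0}$. This is allowed because $\hat v_N=\varkappa$ on $\partial\Omega_T$ and $\hat u$ is bounded. Write $\Phi=\Phi(V)$, $J=J(V)$, $\wh\Lambda=\Lambda(\wh V)$ and $Y=(0,\wh H_2,\wh H_3)|_{x^1=0}$. Observe that
\begin{equation}
X\cdot\wh\Lambda=-\hat\mu\qquad\mbox{on }\partial\Omega_T .
\label{mu}
\end{equation}

\begin{proposition}\label{p3}
There are functions $g_5$, $g_6$ and coefficients $c_i$ with $\|c_i\|_{W^2_\infty}\le C(K)$ such that, on $\partial\Omega_T$,
\begin{gather}
v_N=X\cdot\bn\varphi+c_1\varphi+g_1,\quad\ q=\wh\Lambda\cdot J+c_2\varphi+g_2,\quad\
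\Phi=\bn\varphi\times\wh\Lambda+c_3\varphi+(g_6,g_4,-g_3),\label{bc}\\
H_N=Y\cdot\bn\varphi+c_4\varphi+g_5 .\label{bcH}
\end{gather}
Moreover, $g$, $g_5$, $g_6$ have extensions to $\Omega_T$, vanishing for $t<0$, for which
\[
\cF:=\|D^+\cdot H\|_{L_2(\Omega_T)}+\|(f_{\rm I},g_5)\|_{H^1(\Omega_T)}+\|(\mathbb MV,g,g_6)\|_{H^2(\Omega_T)}
\]
is bounded by the right-hand side of \eqref{main}.
\end{proposition}

\begin{proof}
Extend $g$ as $e^{-x^1}g$. The first two relations in \eqref{bc} are the first two conditions in \eqref{l3}, because \eqref{dot} and \eqref{b2} give
\[
\wh\cH\cdot\cH-E\cdot\wh E=\wh\cH_2\cH_{\tau_2}+\wh\cH_3\cH_{\tau_3}-E_N\wh E_1-\varkappa(E_2\wh\cH_3-E_3\wh\cH_2)=\wh\Lambda\cdot J .
\]

{\it Vacuum side.} Taking the divergence of \eqref{l2}, we find $D_0^-(D^-\cdot\cH)=D^-\cdot f_\cH$ and $D_0^-(D^-\cdot E)=D^-\cdot f_E$. In Cartesian coordinates $D_0^-$ is $\partial_t$. Since $\varkappa\le0$, a point of the vacuum region $x^1<\hp$ belongs to it at all earlier times. Integration in $t$ therefore gives $\|\mathbb MV\|_{H^2}\le C\|f_{\rm II}\|_{H^3}$.

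The last two conditions in \eqref{l3} are the last two components of
\begin{equation}
\Phi-\bn\times(\varphi\wh\Lambda)=(g_6,g_4,-g_3),
\label{curlV}
\end{equation}
and we define $g_6$ by the remaining one. By \eqref{far} and \eqref{b3}, $\bn\times\wh\Lambda=\Phi(\partial_1\wh V)\in W^2_\infty$. This proves the third relation in \eqref{bc}. By \eqref{far}, the divergence of \eqref{curlV} is
\[
\partial_tg_6=(f_\cH)_N+\varkappa\,D^-\cdot\cH-\partial_2g_4+\partial_3g_3 .
\]
The right-hand side is defined in $\Omega_T$ and has been estimated in $H^2(\Omega_T)$. Its primitive in $t$ is the required extension of $g_6$.

{\it Plasma side.} By \eqref{ind} and \eqref{b3}, the rows of \eqref{l1} corresponding to $H$ read
\begin{equation}
D_0^+H+D^+\times E^+=\tilde f-\hat v\,d,\qquad E^+=-\hat v\times H-v\times\wh H,\quad d=D^+\cdot H,
\label{linind}
\end{equation}
where $\tilde f$ is $\wh{\mathcal M}^{-1}$ times the corresponding part of $f_{\rm I}$. By \eqref{cross},
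\[
\Phi(z,-y\times z)=z_N(1,y_2,y_3)-(y_N-\varkappa)(0,z_2,z_3).
\]
For $(y,z)=(\hat v,\wh H)$ both scalar factors vanish on $\partial\Omega_T$. So, with $\wh V^+=(\wh H,-\hat v\times\wh H)$, linearization and differentiation in $x^1$ give there
\[
\Phi(H,E^+)=H_NX-v_NY,\qquad \partial_1\Phi(\wh V^+)=(\partial_1\wh H_N)X-(\partial_1\hat v_N)Y .
\]
Also $\Lambda(\wh V^+)=X\times Y$ on $\partial\Omega_T$, whence $\bn\times(X\times Y)=-\partial_1\Phi(\wh V^+)$ by \eqref{far} and \eqref{b3}. Define $g_5$ by \eqref{bcH} with $c_4=-\partial_1\wh H_N$. Expanding $\bn\varphi\times(X\times Y)$, we obtain the analogue of \eqref{curlV}:
\begin{equation}
\Phi(H,E^+)-\bn\times(\varphi\,X\times Y)=g_5X-g_1Y .
\label{curlU}
\end{equation}
In view of \eqref{far} and $\nu_N=\varkappa$, the divergences of \eqref{linind} and \eqref{curlU} are
\[
D_0^+d+D^+\cdot(\hat v\,d)=D^+\cdot\tilde f,\qquad \bn\cdot(g_5X)=\tilde f_N+\bn\cdot(g_1Y).
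\]
We extend $g_5$ by solving the second equation for every $x^1\ge0$. Both are scalar transport equations along $W^2_\infty$ vector fields tangent to $\partial\Omega_T$. Integration along characteristics yields $\|d\|_{L_2}+\|g_5\|_{H^1}\le C(\|f_{\rm I}\|_{H^1}+\|g_1\|_{H^2})$.
\end{proof}

\section{Energy a priori estimate}
\label{sec:5}

All functions to be estimated in this section vanish for $t<0$. For $\gamma\ge1$ let
\[
\|z\|^2=\int_{\Omega_T}e^{-\gamma t}|z|^2,\qquad \|z\|_1^2=\|z\|^2+\|\bn z\|^2+\|\partial_1z\|^2,\qquad
\tr{r}=\inf\bigl\{\|z\|_1:\ z|_{x^1=0}=r\bigr\}.
\]
From $\int_{\Omega_T}\partial_t(e^{-\gamma t}|z|^2)\ge0$ we get
\begin{equation}
\|z\|\le2\gamma^{-1}\|\partial_tz\| .
\label{poinc}
\end{equation}
The energy identities will be multiplied by the weight
\[
w(t)=\gamma^{-1}(e^{-\gamma t}-e^{-\gamma T}),\qquad\mbox{for which}\quad
w(T)=0,\quad \partial_tw=-e^{-\gamma t},\quad 0\le w\le\gamma^{-1}e^{-\gamma t}.
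\]

\begin{proposition}\label{p4}
Let $\tr r<\infty$, $\tr s<\infty$ and $c\in W^1_\infty(\partial\Omega_T)$. Where $s$ is differentiated, let also $s\in H^1(\partial\Omega_T)$. Then
\begin{gather}
\tr{cr}\le\bigl(\sup|c|+2\gamma^{-1}\sup|\bn c|\bigr)\tr r,\qquad \tr r\le2\gamma^{-1}\tr{\partial_tr},\label{tr1}\\
\Bigl|\int_{\partial\Omega_T}e^{-\gamma t}rs\Bigr|+\Bigl|\int_{\partial\Omega_T}e^{-\gamma t}r\,\partial_ks\Bigr|\le2\tr r\tr s\qquad(k=2,3),\label{tr2}\\
\Bigl|\int_{\partial\Omega_T}w\,rs\Bigr|+\Bigl|\int_{\partial\Omega_T}w\,r\,\partial_\a s\Bigr|\le4\gamma^{-1}\tr r\tr s\qquad(\a=0,2,3).\label{tr3}
\end{gather}
\end{proposition}

\begin{proof}
Let $y$ and $z$ extend $r$ and $s$. Then $cy$ extends $cr$, and the primitive in $t$ of an extension of $\partial_tr$ extends $r$. So \eqref{tr1} follows from \eqref{poinc}. Next let $\theta=w$, or let $\theta=e^{-\gamma t}$ and $\a\ne0$. Then
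\[
\int_{\partial\Omega_T}\theta rs=-\int_{\Omega_T}\theta\,\partial_1(yz),\qquad
\int_{\partial\Omega_T}\theta r\,\partial_\a s=\int_{\Omega_T}\bigl\{\theta(\partial_\a y\,\partial_1z-\partial_1y\,\partial_\a z)+(\partial_\a\theta)\,y\,\partial_1z\bigr\}.
\]
For smooth $y,z$ this is integration by parts, with no term at $t=T$. The general case follows by density, first in $z$ (with $\partial_\a$ moved onto $\theta r$) and then in $y$. Now apply the Cauchy--Schwarz inequality, together with \eqref{poinc} for $y$ in the term containing $\partial_tw=-e^{-\gamma t}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}}. Until the last paragraph, constants depend only on $K$ and $\epsilon$. Put $W=(q,v_N,v_2,v_3,H,S)$. By \eqref{diff}, $U=PW$ with $P^{\pm1}$ bounded in $W^2_\infty$. Multiplied by $\wh\Gamma^{-1}P^{\sf T}$, system \eqref{l1} becomes
\begin{equation}
\mathsf LW:=\sum_{i=0}^3\mathsf A_i\partial_iW=\wh\Gamma^{-1}P^{\sf T}f_{\rm I}-\mathsf CW .
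\label{sysW}
\end{equation}
Here $\mathsf C\in W^1_\infty$, the $\mathsf A_i\in W^2_\infty$ are symmetric, and $\mathsf A_0\ge C^{-1}I$. The matrix $\mathsf A_1$ comes from $\sum_jN_jA_j-\varkappa A_0$. By \eqref{struct} and \eqref{b2}, it equals on $\partial\Omega_T$ the constant symmetric matrix $\mathcal E$ given by $\mathcal EW\cdot W=2qv_N$. Consequently
\begin{equation}
|\mathsf A_1-\mathcal E|+|\bn\mathsf A_1|\le C\sigma .
\label{A1}
\end{equation}
Set
\[
\cI^2=\|\bn W\|^2+\|\sigma\partial_1W\|^2+\|\bn V\|^2,\qquad \cZ=\cI+\cF .
\]

{\it Step 1: traces and the interface.} By \eqref{poinc}, $\|(W,V)\|\le2\cI$. The derivatives $\partial_1q$ and $\partial_1v_N$ are given by \eqref{sysW} and \eqref{A1}. Further, $\partial_1H_N=D^+\cdot H-\partial_2H_2-\partial_3H_3$, and $\partial_1V$ satisfies \eqref{normal}. Thus
\begin{equation}
\|(q,v_N,H_N,V)\|_1\le C\cZ .
\label{nonchar}
\end{equation}
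The formulas for $v_N$, $H_N$ and $\Phi_0=\cH_N$ in \eqref{bc}, \eqref{bcH} form a linear system for $\bn\varphi$ with rows $X$, $Y$ and $(0,\wh\cH_2,\wh\cH_3)$. Its determinant is the quantity in \eqref{noncol}. Hence, by \eqref{tr1},
\[
\tr{\bn\varphi}\le C\cZ+C\tr\varphi\le C\cZ+C\gamma^{-1}\tr{\bn\varphi},
\]
and for large $\gamma$
\begin{equation}
\tr\varphi+\tr{\bn\varphi}\le C\cZ .
\label{front}
\end{equation}

Call a function $r$ on $\partial\Omega_T$ {\it controlled} if $\tr r\le C\cZ$. By \eqref{nonchar}, \eqref{front} and the definition of $\cF$, the functions
\[
V,\quad \varphi,\quad \bn\varphi,\quad \bn g,\quad \bn g_6,\quad \bn\cdot J=(f_E)_N+\varkappa\,D^-\cdot E
\]
are controlled; the last equality is \eqref{far} for the pair $(E,-\cH)$. By \eqref{tr1}, so are their products with coefficients bounded in $W^1_\infty$.

{\it Step 2: the energy inequality.} If $W'$ is $\partial_\a W$ or $\sigma\partial_1W$, then $\|\mathsf LW'\|\le C\cZ$. Indeed, on differentiating \eqref{sysW}, the only commutator terms in which $\partial_1W$ lacks the factor $\sigma$ are $(\partial_\a\mathsf A_1)\partial_1W$ and $(\partial_1\sigma)\mathsf A_1\partial_1W$. The first is estimated by \eqref{A1} and the second by \eqref{sysW} itself. Likewise, $V'=\partial_\a V$ satisfies $\mathbb MV'=\partial_\a\mathbb MV+O(|\partial_1V|)$, so $\|\mathbb MV'\|\le C\cZ$.

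Multiply by $w$ the identities
\[
\tfrac12\sum_{i=0}^3\partial_i(\mathsf A_iW'\cdot W')=O\bigl(|W'|^2+|W'|\,|\mathsf LW'|\bigr)
\]
and \eqref{poynting} for $V'$. Integrate over $\Omega_T$ and sum over all $W'$ and $V'$. The derivative $\sigma\partial_1W$ leaves no boundary term. Using \eqref{dot} and \eqref{flux} for the vacuum flux, we get
\begin{equation}
C^{-1}\cI^2+\sum_\a\int_{\partial\Omega_T}w\,\mathcal Q_\a\le C\gamma^{-1}\cZ^2,\qquad
\mathcal Q_\a=(X\times J')\cdot\Phi'-\partial_\a q\,\partial_\a v_N,
\label{energy}
\end{equation}
where $J'=J(\partial_\a V)$ and $\Phi'=\Phi(\partial_\a V)$.

{\it Step 3: the boundary term.} Write $\simeq$ for equality up to a finite sum of terms $rs$ and $r\,\partial_\beta s$ with controlled $r,s$. By \eqref{tr3}, such terms contribute at most $C\gamma^{-1}\cZ^2$ to \eqref{energy}. The functions $s$ differentiated below are components of $V$, $J$, $\bn\varphi$ and $\bn\cdot J$, and these belong to $H^1(\partial\Omega_T)$.

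Fix $\a$ and let $\psi=\partial_\a\varphi$. All coefficients in \eqref{bc} are bounded in $W^2_\infty$. Differentiating \eqref{bc} therefore gives
\[
\partial_\a v_N=X\cdot\bn\psi+r_1,\qquad \partial_\a q=\wh\Lambda\cdot J'+r_2,\qquad \Phi'=\bn\psi\times\wh\Lambda+r_3
\]
with controlled $r_1,r_2,r_3$. By Lagrange's identity and \eqref{mu},
\begin{equation}
\mathcal Q_\a\simeq(X\times J')\cdot(\bn\psi\times\wh\Lambda)-(X\cdot\bn\psi)(J'\cdot\wh\Lambda)
=-(X\cdot\wh\Lambda)(J'\cdot\bn\psi)=\hat\mu\,J'\cdot\bn\psi .
\label{lagrange}
\end{equation}
Since $J'-\partial_\a J$ and $\psi\bn\hat\mu$ are controlled, $\mathcal Q_\a\simeq\partial_\a J\cdot\bn(\hat\mu\psi)$. Integration by parts, with $w(T)=0$, gives
\[
\int_{\partial\Omega_T}w\,\partial_\a J\cdot\bn(\hat\mu\psi)
=\int_{\partial\Omega_T}e^{-\gamma t}\hat\mu\psi\,\partial_\a J_0-\int_{\partial\Omega_T}w\,\hat\mu\psi\,\partial_\a(\bn\cdot J).
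\]
The last integral is again covered by \eqref{tr3}. To the preceding one we apply \eqref{tr2}, after substituting $\partial_0J_0=\bn\cdot J-\partial_2J_2-\partial_3J_3$ if $\a=0$. Its modulus is at most $C\tr{\hat\mu\psi}\cZ$, and $\tr{\hat\mu\psi}\le C(\mu^*+\gamma^{-1})\cZ$ by \eqref{tr1}. Thus \eqref{energy} yields
\[
\cI^2\le C_0(\mu^*+\gamma^{-1})(\cI+\cF)^2,\qquad C_0=C_0(K,\epsilon).
\]

Fix $\mu^*$ small and $\gamma$ large, so that \eqref{front} holds and $C_0(\mu^*+\gamma^{-1})\le\frac14$. Then $\cI\le\cF$ and $\cZ\le2\cF$. Since $e^{-\gamma t}\ge e^{-\gamma T}$, inequalities \eqref{poinc}, \eqref{nonchar}, \eqref{front} and the first term of \eqref{tr2} with $s=r$ bound the left-hand side of \eqref{main} by $Ce^{\gamma T/2}\cF$. Proposition \ref{p3} completes the proof. \hfill$\Box$

\section{Concluding remarks}
\label{sec:6}

The proof gives slightly more than \eqref{main}. By \eqref{front}, $\bn\varphi$ is estimated in $H^{1/2}(\partial\Omega_T)$. Moreover, the sign of $\varkappa$ was used only to bound the two vacuum divergences. Hence \eqref{main} holds for $\varkappa$ of arbitrary sign once $\|(D^-\cdot\cH,D^-\cdot E)\|_{H^2(\Omega_T)}$ is added to its right-hand side.

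Some restriction on the vacuum electric field is necessary, as the ill-posedness examples of \cite{T12} show. We have not tried to optimize $\mu^*$, and we have not considered higher-order estimates or existence. An explicit stability condition and tame estimates can be found in \cite{STW}.

\begin{thebibliography}{9}

\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, {\it Comm. Partial Differential Equations} {\bf 14} (1989), 173--230.

\bibitem{BFKK} I. B. Bernstein, E. A. Frieman, M. D. Kruskal, R. M. Kulsrud, An energy principle for hydromagnetic stability problems, {\it Proc. Roy. Soc. London Ser. A} {\bf 244} (1958), 17--40.

\bibitem{CDS} D. Catania, M. D'Abbicco, P. Secchi, Stability of the linearized MHD-Maxwell free interface problem, {\it Commun. Pure Appl. Anal.} {\bf 13} (2014), 2407--2443; arXiv:1309.3980.

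\bibitem{FT} H. Freist\"uhler, Y. Trakhinin, Symmetrizations of RMHD equations and stability of relativistic current-vortex sheets, {\it Class. Quantum Grav.} {\bf 30} (2013), 085012.

\bibitem{MT} N. Mandrik, Y. Trakhinin, Influence of vacuum electric field on the stability of a plasma-vacuum interface, {\it Commun. Math. Sci.} {\bf 12} (2014), 1065--1100; arXiv:1305.5327.

\bibitem{ST} P. Secchi, Y. Trakhinin, Well-posedness of the linearized plasma-vacuum interface problem, {\it Interfaces Free Bound.} {\bf 15} (2013), 323--357.

\bibitem{STW} P. Secchi, Y. Trakhinin, T. Wang, Stability and existence of relativistic plasma--vacuum interfaces, preprint (2026), arXiv:2604.26864.

\bibitem{T09} Y. Trakhinin, The existence of current-vortex sheets in ideal compressible magnetohydrodynamics, {\it Arch. Ration. Mech. Anal.} {\bf 191} (2009), 245--310.

\bibitem{T12} Y. Trakhinin, Stability of relativistic plasma-vacuum interfaces, {\it J. Hyperbolic Differ. Equ.} {\bf 9} (2012), 469--509; arXiv:1006.1089.

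\end{thebibliography}

\end{document}
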